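\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dia}{$\diamond$}
\renewcommand{\qed}{$\blacksquare$}

\title[Short Programs with Many Local Roots]{Short Programs with Many Roots at Exponentially Many Places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau(f)$ be the number of ring operations needed to build $f\in\Z[x]$ from $1$ and $x$. The Shub--Smale $\tau$-Conjecture bounds the number of integer roots of $f$ polynomially in $\tau(f)$. Phillipson and Rojas proposed attacking bounds of this kind in a completion of $\Q$ that is allowed to depend on $f$. We show that, for general straight-line programs, such a completion can be exponentially far away. For all $n$ and $X$ there is a nonzero $f$ with $\tau(f)\le 10n+O(\log^{20}X)$ that has at least $2^n$ roots in $\R$ and in $\Q_p$ for \emph{every} prime $p\le X$. The earlier construction needs an easily computed multiple of all the primes up to $X$, and is thus tied to the complexity of factorials. Ours uses instead two easily computed polynomials that share a root modulo each such prime. We also show that a polynomial bound can fail on a set of primes of density arbitrarily close to $1$. The results are unconditional. The main tools are division polynomials and an estimate for very smooth divisors, beyond the square root, of integers in the Hasse interval.
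\end{abstract}

\maketitle

\section{Introduction}

Every integer root of a polynomial $f\in\Z[x]$ is a root in $\R$ and in each $\Q_p$. So, to bound the number of integer roots, it is enough to find one completion of $\Q$ in which $f$ has few roots. We study how many completions can be useless for this purpose at the same time, when $f$ is easy to evaluate.

\begin{dfn}
For a polynomial $f$ with integer coefficients, in any number of variables, let $\tau(f)$ be the least number of additions, subtractions, and multiplications needed to obtain $f$ from $1$ and the variables. For nonzero $f\in\Z[x]$ and a ring $R$, let $Z_R(f)$ be the set of roots of $f$ in $R$. \dia
\end{dfn}

The \emph{$\tau$-Conjecture} of Shub and Smale \cite{ss}, the fourth problem on Smale's list \cite{smale}, asserts that $\#Z_\Z(f)\le(\tau(f)+1)^{O(1)}$. It implies $\mathbf{P}_\C\ne\mathbf{NP}_\C$ and the hardness of the permanent for constant-free circuits \cite{ss,burg}. Chebyshev polynomials show that $\Z$ cannot be replaced by $\R$. The $p$-adic counterpart below is due to Phillipson and Rojas, who credit a conversation with Poonen.

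\begin{thm}\label{thm:old}
\cite[Sec.~2]{pr} For every nonempty finite set $S$ of primes and every $n\ge1$ there is a nonzero $f\in\Z[x]$, with $\tau(f)=O(n+\#S\log\max S)$, that has at least $2^n-2$ roots in $\Z_p$ for each $p\in S$. \qed
\end{thm}

When $S$ consists of all primes up to $X$, this cost is $O(n+X)$. So Theorem \ref{thm:old} leaves open that every $f$ has a good prime of size polynomial in $\tau(f)$.

The term $X$ is the price of a constant divisible by every $p\le X$. Up to $O(\log X)$ squarings, computing such a constant is the same as computing a nonzero multiple of $\lfloor X\rfloor!$. The smallest bounds we know of for that problem have the form $\exp\bigl(O(\sqrt{\log X\log\log X})\bigr)$. They were obtained by Cheng \cite{cheng} under a conjecture on smooth numbers; see Zhang's recent preprints \cite{zhang1,zhang2} for the removal of that conjecture. A bound $(\log X)^{O(1)}$ would contradict the hypothesis of Shub and Smale \cite{ss} that factorials are \emph{ultimately hard}, a hypothesis closely related to the hardness of integer factorization.

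\subsection{New Polynomials with Many Roots at Many Places}

Our main result reaches polylogarithmic cost nevertheless.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every integer $n\ge1$ and every $X\ge2$, there is a nonzero $f\in\Z[x]$ with
\[
\tau(f)\le 10n+C(\log X)^{20}
\]
that has at least $2^n$ distinct roots in $\R$, and at least $2^n$ distinct roots in $\Z_p$ for every prime $p\le X$.
\end{thm}

Thus a program of length $s$ can have $2^{\Omega(s)}$ roots in $\R$ and in all $\Q_p$ with $p\le\exp(cs^{1/20})$, for some absolute $c>0$. Since $\deg f\le2^{\tau(f)}$, the dependence on $n$ is optimal up to the constant $10$. We have not tried to optimize the exponent $20$.

The idea is that the small $p$-adic parameter in the construction need not be a constant. It can be the value of one polynomial at a root of another, and the program never has to find that root.

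\begin{dfn}\label{dfn:unif}
A pair $(u,v)\in\Z[x]^2$ \emph{uniformizes} a prime $p$ \emph{at} $t\in\Z$ if
\[
u(t)\equiv v(t)\equiv0\pmod p,\qquad u'(t)\not\equiv0\pmod p,
\]
\[
u'(t)v(t)-u(t)v'(t)\not\equiv0\pmod{p^2}.
\]
The pair \emph{uniformizes} $p$ if it does so at some $t$. \dia
\end{dfn}

These conditions say that $t$ lifts to a simple root of $u$ in $\Z_p$ at which $v$ takes a value of valuation $1$.

\begin{ex}\label{ex:const}
If $M$ is a squarefree integer, then $(x,M)$ uniformizes each prime factor of $M$ at $t=0$. This is essentially the situation of Theorem \ref{thm:old}. \dia
\end{ex}

\begin{lemma}\label{lemma:tree}
Given $u,v\in\Z[x]$, put $h_0:=u$, $c_0:=v^2$, and
\[
h_{j+1}:=h_j(h_j-c_j),\qquad c_{j+1}:=v\,c_j^2\qquad(j\ge0).
\]
If $(u,v)$ uniformizes $p$ then, for every $n\ge 1$, the polynomial $h_n$ is nonzero and has at least $2^n$ distinct roots in $\Z_p$.
\end{lemma}

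The recurrence does not involve $p$. So Theorem \ref{thm:main} reduces to the following statement, which is the heart of the paper.

\begin{thm}\label{thm:pair}
For every sufficiently large integer $X$ there are $u,v\in\Z[x]$ with $\tau(u),\tau(v)=O\bigl((\log X)^{20}\bigr)$ such that $(u,v)$ uniformizes every prime $p$ with $(\log X)^{20}<p\le X$.
\end{thm}

We obtain $u$ and $v$ by restricting a division polynomial, with its Weierstrass coefficients as variables, to two random curves. Each restriction is expected to have more than $\sqrt p$ roots modulo $p$, and the birthday paradox supplies a common one. To get past $\sqrt p$ we need the following fact.

\begin{lemma}\label{lemma:div}
For every sufficiently large prime $p$, at least $p^{0.472}$ integers $m$ with $|m-(p+1)|\le\sqrt p$ have an odd squarefree divisor $d\ge p^{0.539}$ all of whose prime factors are at most $(\log p)^{20}$.
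\end{lemma}

\begin{rem}
The use of smooth torsion on random elliptic curves comes from Lenstra's factoring method \cite{lenstra}, and its use for straight-line programs comes from Cheng \cite{cheng}. Those works need the whole group order to be smooth, which is why they rely on a conjecture. We need only a smooth divisor slightly above $\sqrt p$, and the cofactor is unrestricted. This is within reach of the exponential sum methods long used for factors of integers in short intervals (see, e.g., \cite{rama,balog}). \dia
\end{rem}

\begin{rem}
It matters that the residue class containing the roots is allowed to vary with $p$. If $f(0)\ne0$ and $f$ has a root in $p\Z_p$ for every $p\le X$, then $f(0)$ is a nonzero multiple of all these primes, and $\tau(f(0))\le\tau(f)+1$. We would then be back at the factorial problem. \dia
\end{rem}

Theorems \ref{thm:main} and \ref{thm:pair} and Lemma \ref{lemma:tree} are proved in Section \ref{sec:proofs}. Lemma \ref{lemma:div} is proved in Section \ref{sec:wrap}.

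\section{Applications to Adelic Forms of the $\tau$-Conjecture}\label{sec:app}

The \emph{Adelic $\tau$-Conjecture} of \cite{pr} predicts that each polynomial in Koiran's class \cite{koiran} of sums of products of sparse polynomials has polynomially many roots in at least one of $\R,\Q_2,\Q_3,\ldots$. The freedom to choose the field has become more relevant now that a counterexample to Koiran's real $\tau$-conjecture has been given (see \cite{frijio}). For the Shub--Smale problem itself, the same strategy asks for the following.

\begin{quote}
$(\star)$ There is a constant $A$ such that, for every nonzero $f\in\Z[x]$, some $L\in\{\R,\Q_2,\Q_3,\ldots\}$ satisfies $\#Z_L(f)\le(\tau(f)+1)^A$.
\end{quote}

There are two natural ways to look for $L$: try the small primes, or take a typical prime. Theorem \ref{thm:main} rules out the first. In fact, a single polynomial can defeat both.

\begin{thm}\label{thm:density}
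There is an absolute constant $c>0$ with the following property. Fix $A\ge1$ and $\eta>0$. For every sufficiently large $s$ there is a nonzero $f\in\Z[x]$ with $\tau(f)\le s$ and $\#Z_\R(f)>s^A$, such that the primes $p$ with $\#Z_{\Q_p}(f)\le s^A$
\begin{enumerate}
\item all exceed $\exp(cs^{1/20})$, and
\item form a set of upper density at most $\eta$ in the primes.
\end{enumerate}
\end{thm}

So if $(\star)$ is true, then for some polynomials it is true only because of primes that are both exponentially large and rare.

\begin{rem}
We fall short of refuting $(\star)$, which would require all primes at once. Our polynomials are built by deep recursions and are not presented in Koiran's class, so we do not decide the Adelic $\tau$-Conjecture as stated in \cite{pr}. We also make no claim about the number of integer roots. \dia
\end{rem}

\section{Background: From Division Polynomials to Exponential Sums}\label{sec:back}

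Let $E_{a,b}$ denote the curve $Y^2=\xi^3+a\xi+b$. Define $F_n\in\Z[\xi,a,b]$ to be the usual division polynomial $\psi_n$ for $n$ odd, and $\psi_n/(2Y)$ for $n$ even. We recall two standard facts (see \cite[Exercise 3.7 and Cor.~III.6.4]{silverman}).

First, with $W:=16(\xi^3+a\xi+b)^2$ and $n\ge3$, we have
\begin{align*}
F_{2n}&=F_n\left(F_{n+2}F_{n-1}^2-F_{n-2}F_{n+1}^2\right),\\
F_{2n+1}&=\begin{cases}WF_{n+2}F_n^3-F_{n-1}F_{n+1}^3&(n\text{ even}),\\
F_{n+2}F_n^3-WF_{n-1}F_{n+1}^3&(n\text{ odd}).\end{cases}
\end{align*}
For $n\ge5$, a bounded number of operations therefore leads from the block $(F_{n-3},\ldots,F_{n+4})$ to the corresponding block for $2n$ or for $2n+1$. Following the binary expansion of $N$ gives
\begin{equation}\label{eq:cost}
\tau(F_N)=O(\log N).
\end{equation}

Second, let $N\geq 3$ be odd, let $p\nmid6N$ be prime, and let $a,b\in\F_p$ satisfy $4a^3+27b^2\ne0$. Then $F_N(\xi,a,b)\in\F_p[\xi]$ has degree $(N^2-1)/2$. Its roots are the $(N^2-1)/2$ distinct $\xi$-coordinates of the nonzero $N$-torsion points of $E_{a,b}$. A finite abelian group has a subgroup of every order dividing its own, so we obtain:

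\begin{lemma}\label{lemma:simple}
In this situation, if $d$ divides both $N$ and $\#E_{a,b}(\F_p)$, then $F_N(\xi,a,b)$ has at least $(d-1)/2$ roots in $\F_p$, all of them simple. \qed
\end{lemma}

We use two deeper results on elliptic curves. The second is needed only for Theorem \ref{thm:density}.

\begin{thm}\label{thm:lenstra}
\emph{(Lenstra \cite[(1.4) and Prop.~1.9]{lenstra}.)} There is an absolute constant $c_1>0$ such that, for every prime $p>3$ and every set $S$ of integers $m$ with $|m-(p+1)|\le\sqrt p$, at least
\[
c_1(\#S-2)\,p^{3/2}/\log p
\]
pairs $(a,b)\in\F_p^2$ satisfy $4a^3+27b^2\ne0$ and $\#E_{a,b}(\F_p)\in S$. \qed
\end{thm}

\begin{thm}\label{thm:open}
\emph{(Serre's open image theorem for products; see \cite{serre} and \cite[Thm.~1.1]{lombardo}.)} Let $E_1,\ldots,E_r$ be elliptic curves over $\Q$ that, over $\overline\Q$, have no complex multiplication and are pairwise non-isogenous. Then the Galois action on their torsion points has open image in
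\[
\{(g_1,\ldots,g_r)\in\GL_2(\widehat\Z)^r\mid\det g_1=\cdots=\det g_r\}.\quad\blacksquare
\]
\end{thm}

We also need two classical estimates. Write $e(\theta):=e^{2\pi i\theta}$. The implied constants are absolute.

\begin{thm}\label{thm:exp}
\mbox{}
\begin{enumerate}
\item \emph{(Van der Corput; see \cite[Thm.~2.2]{gk}.)} Let $B\ge1$ and $\lambda>0$. If $\phi$ is a real $C^2$ function on $[B,2B]$ with $\lambda\le|\phi''|\le8\lambda$, then
\[
\sum_{B<\nu\le2B}e(\phi(\nu))=O\bigl(B\lambda^{1/2}+\lambda^{-1/2}\bigr).
\]
\item \emph{(Erd\H{o}s--Tur\'an; see \cite[Ch.~1]{mont}.)} Let $\theta_1,\ldots,\theta_K\in\R$, let $0<\Delta<1$, and let $H$ be a positive integer. The number of $j$ for which the fractional part of $\theta_j$ lies in $[0,\Delta]$ is
\[
\Delta K+O\Biggl(\frac KH+\sum_{h=1}^H\frac1h\Bigl|\sum_{j=1}^Ke(h\theta_j)\Bigr|\Biggr).\quad\blacksquare
\]
\end{enumerate}
\end{thm}

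Our last tool is a standard moment bound, whose short proof is included in Section \ref{sec:wrap}.

\begin{lemma}\label{lemma:moment}
Let $r\ge2$ be even. Let $I_1,\ldots,I_m$ be $\{0,1\}$-valued random variables, any $r$ or fewer of which are independent, and suppose that $\mu:=\sum_j\E I_j\ge1$. Then the probability that all $I_j$ vanish is at most $r^r\mu^{-r/2}$.
\end{lemma}

\section{Proving our Main Results}\label{sec:proofs}

\subsection{Theorem \ref{thm:main}: All Places up to $X$}

After enlarging $C$, we may assume that $X$ is a sufficiently large integer. Put $y:=(\log X)^{20}$. We take $f:=f_1f_2f_3$, with the factors defined as follows.

Let $f_1$ be the polynomial $h_n$ of Lemma \ref{lemma:tree} for the pair from Theorem \ref{thm:pair}. It has at least $2^n$ roots in $\Z_p$ whenever $y<p\le X$. Each step of the recurrence takes four operations, so $\tau(f_1)\le4n+O(y)$.

Let $f_2$ be the polynomial $h_n$ for the pair $(x,M)$, where $M$ is the product of the primes up to $y$. By Example \ref{ex:const}, it has at least $2^n$ roots in $\Z_p$ whenever $p\le y$. Chebyshev's bound $\log M=O(y)$ gives $\tau(f_2)\le4n+O(y)$.

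Let $f_3$ be the $n$-th iterate of $x^2-2$. Then $\tau(f_3)\le2n+1$. The identity $f_3(2\cos\theta)=2\cos(2^n\theta)$ shows that $f_3$ has $2^n$ distinct real roots.

All three factors are nonzero, and $\tau(f)\le10n+O(y)$. \qed

\subsection{Theorem \ref{thm:pair}: One Pair for Many Primes}

Put $y:=(\log X)^{20}$, let $N$ be the product of the odd primes up to $y$, and let $F:=F_N$. By \eqref{eq:cost}, $\tau(F)=O(y)$.

Choose $\gamma,\delta\in\Z[x]^3$, with all six entries of degree less than $400$, by drawing the $2400$ coefficients independently and uniformly from $\{1,\ldots,X^2\}$. Set
\[
u(x):=F(\gamma(x)),\qquad v(x):=F(\delta(x)).
\]
Each coefficient costs $O(\log X)$ operations, so $\tau(u),\tau(v)=O(y)$. We will show, with an absolute implied constant, that
\begin{equation}\label{eq:fail}
\Pr\bigl[(u,v)\text{ does not uniformize }p\bigr]=O(p^{-2})\qquad(y<p\le X).
\end{equation}
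The sum of these probabilities is $O(1/y)$, which is less than $1$ for large $X$. So \eqref{eq:fail} implies the theorem.

Fix a prime $p$ with $y<p\le X$. Note that $p\nmid6N$, and that $p$ is large when $X$ is.

\medskip\noindent
{\bf Step 1: The surface $F=0$ has many smooth points.} Let
\[
T_p:=\left\{P\in\F_p^3\;\middle|\;F(P)=0,\ \frac{\partial F}{\partial\xi}(P)\ne0\right\}.
\]
Let $S$ be the set of integers $m$ provided by Lemma \ref{lemma:div}. Since $(\log p)^{20}\le y$, each of the divisors $d$ in that lemma divides $N$. Theorem \ref{thm:lenstra} and Lemma \ref{lemma:simple} then give
\begin{equation}\label{eq:points}
\#T_p\ \ge\ \frac{c_1(p^{0.472}-2)\,p^{3/2}}{\log p}\cdot\frac{p^{0.539}-1}{2}\ \ge\ p^{2.51},
\end{equation}
because $0.472+1.5+0.539=2.511$.

\medskip\noindent
{\bf Step 2: Reduction to uniform residues.} Whether $(u,v)$ uniformizes $p$ depends only on the $2400$ coefficients modulo $p^2$. A given coefficient lies in a given class modulo $p^2$ with probability at most $\lceil X^2/p^2\rceil/X^2\le2/p^2$. At the cost of the absolute factor $2^{2400}$, it therefore suffices to prove \eqref{eq:fail} when the coefficients are independent and uniform in $R:=\Z/p^2\Z$. We assume this from now on.

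For $t\in\{0,\ldots,p-1\}$, let $I_t$ be the indicator of the event that $(u,v)$ uniformizes $p$ at $t$. By the chain rule, $I_t$ is a function of
\[
J_t:=\bigl(\gamma(t),\gamma'(t),\delta(t),\delta'(t)\bigr)\in R^{12}.
\]
If $t_1,\ldots,t_{200}$ are distinct modulo $p$, then the ideals $((x-t_i)^2)$ of $R[x]$ are pairwise comaximal. By the Chinese Remainder Theorem, taking values and first derivatives at the $t_i$ is a bijection from the polynomials of degree less than $400$ onto $R^{400}$. Hence each $J_t$ is uniform in $R^{12}$, and any $200$ of the $J_t$ are independent. So any $200$ of the $I_t$ are independent.

\medskip\noindent
{\bf Step 3: The probability at a single point.} By \eqref{eq:points}, with probability at least $(p^{-0.49})^2$ both $\gamma(t)$ and $\delta(t)$ reduce modulo $p$ to points of $T_p$. Condition on any two such reductions. Then $u(t)\equiv v(t)\equiv0\pmod p$.

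The gradient $\nabla F(\gamma(t))$ is nonzero modulo $p$, and $\gamma'(t)$ is still uniform. So $u'(t)=\nabla F(\gamma(t))\cdot\gamma'(t)$ is a unit with probability $1-1/p$. Suppose that it is, and fix all of $J_t$ except the lift to $R$ of the first coordinate of $\delta(t)$ modulo $p$. The $p$ possible lifts are equally likely.

Adding $pj$ to that coordinate does not change $u(t)$ or $u'(t)$. It changes $v'(t)$ by a multiple of $p$, so it does not change $u(t)v'(t)$ in $R$. It changes $v(t)$ by $pj\,\frac{\partial F}{\partial\xi}(\delta(t))$. Thus $u'(t)v(t)-u(t)v'(t)$ changes by $pj$ times a fixed unit, and vanishes in $R$ for at most one of the $p$ lifts. Altogether,
\[
\E I_t\ \ge\ p^{-0.98}(1-1/p)^2\ \ge\ p^{-0.98}/4.
\]

\medskip\noindent
{\bf Step 4: A common root exists.} We now have $\mu:=\sum_t\E I_t\ge p^{0.02}/4\ge1$. By Lemma \ref{lemma:moment} with $r=200$, all the $I_t$ vanish with probability $O(\mu^{-100})=O(p^{-2})$. This proves \eqref{eq:fail}. \qed

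\begin{rem}
The random choice above succeeds with probability $1-O((\log X)^{-20})$. So a randomized algorithm can write down a program as in Theorem \ref{thm:main} in time polynomial in $n$ and $\log X$. \dia
\end{rem}

\subsection{Proof of Lemma \ref{lemma:tree}}

The quotients $z_j:=h_j/c_j$ satisfy $z_{j+1}=z_j(z_j-1)/v$. For constant $v$ this is the well-known $p$-adic logistic map, whose orbits in $\Z_p$ are coded by binary sequences (cf.\ \cite{ws}). We check that the coding survives when $v$ varies with $x$.

Suppose that $(u,v)$ uniformizes $p$ at $t$, and let $D:=t+p\Z_p$. For $w\in\Z_p$ we have, modulo $p^2$,
\begin{equation}\label{eq:taylor}
u(t+pw)\equiv u(t)+pw\,u'(t),\qquad v(t+pw)\equiv v(t)+pw\,v'(t).
\end{equation}
So $u$ and $v$ map $D$ into $p\Z_p$. They have no common zero in $D$, since such a zero would force $u'(t)v(t)-u(t)v'(t)\equiv0\pmod{p^2}$.

As $u'(t)$ is a unit, \eqref{eq:taylor} gives an $x\in D$ with $\ord_pu(x)=1$. By induction, $\ord_ph_j(x)=2^j$ and $\ord_pc_j(x)\ge2^{j+1}$ for all $j$. In particular, $h_n\ne0$.

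Now let $\beta_0(T)=-T+T^2-\cdots$ be the unique series in $T\Z[[T]]$ with $\beta_0(\beta_0-1)=T$, and let $\beta_1:=1-\beta_0$. Then $\beta_1(\beta_1-1)=T$ as well. For each binary word $\varepsilon=\varepsilon_1\cdots\varepsilon_n$ define $\zeta_\varepsilon\in\Z[[T]]$ recursively by
\[
\zeta_{\emptyset}:=0,\qquad
\zeta_{\varepsilon_1\cdots\varepsilon_n}(T):=\beta_{\varepsilon_1}\bigl(T\,\zeta_{\varepsilon_2\cdots\varepsilon_n}(T)\bigr).
\]
These series define $1$-Lipschitz functions from $p\Z_p$ to $\Z_p$. Consider the equation
\begin{equation}\label{eq:branch}
u(x)=v(x)^2\,\zeta_\varepsilon(v(x)),\qquad x\in D.
\end{equation}
Substitute $x=t+pw$ and divide by $p$. Since $v(t+pw)\in p\Z[w]$, the equation becomes
\[
u(t)/p+u'(t)w+pG(w)=0,
\]
where $G:\Z_p\to\Z_p$ is $1$-Lipschitz. The contraction principle gives a solution $w$, and hence a solution $x_\varepsilon\in D$ of \eqref{eq:branch}.

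Put $\varpi:=v(x_\varepsilon)$. If $\varpi$ were $0$, then \eqref{eq:branch} would make $x_\varepsilon$ a common zero of $u$ and $v$. So $\varpi\ne0$, and all the $z_j$ are defined at $x_\varepsilon$. Starting from $z_0(x_\varepsilon)=\zeta_\varepsilon(\varpi)$, induction gives
\[
z_j(x_\varepsilon)=\zeta_{\varepsilon_{j+1}\cdots\varepsilon_n}(\varpi)\qquad(0\le j\le n).
\]
The case $j=n$ says that $h_n(x_\varepsilon)=0$. For $j<n$ we get $z_j(x_\varepsilon)\equiv\varepsilon_{j+1}\pmod p$, so the point $x_\varepsilon$ determines the word $\varepsilon$. The $2^n$ roots $x_\varepsilon$ are therefore distinct. \qed

\subsection{Theorem \ref{thm:density}: Almost All Primes}

Apply Theorem \ref{thm:main} with $n=\lfloor s/40\rfloor$ and $X=\exp(cs^{1/20})$, where $c:=(4C)^{-1/20}$. For large $s$ this gives a nonzero $f_0$, with $\tau(f_0)\le s/2$, that has more than $s^A$ roots in $\R$ and in every $\Q_p$ with $p\le X$. It remains to find a nonzero $g$, with $\tau(g)\le s/3$, that has more than $s^A$ roots in $\Q_p$ for all $p$ outside a set of upper density at most $\eta$. We can then take $f:=f_0g$.

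Fix an integer $k>2A$, put $\kappa:=(1-e^{-1/(2k)})^k$, and fix $r\geq 2$ with $(1-\kappa)^r\le\eta$. For $i=1,\ldots,r$ choose $a_i,b_i\in\Z$ so that $E_i:=E_{a_i,b_i}$ has $j$-invariant $1/q_i$, where the $q_i$ are distinct primes. These $j$-invariants are not integral, so the $E_i$ have no complex multiplication. The only prime at which $E_i$ lacks potentially good reduction is $q_i$, so the $E_i$ are pairwise non-isogenous over $\overline\Q$. Thus Theorem \ref{thm:open} applies.

Let $\cP$ be the set of primes in $(\sqrt y,y]$, let $N$ be their product, and set
\[
g(x):=\prod_{i=1}^rF_N(x,a_i,b_i).
\]
By \eqref{eq:cost}, $\tau(g)=O(y)$ with a constant depending only on the chosen curves. So $\tau(g)\le s/3$ if we take $y$ to be a small enough fixed multiple of $s$.

By Mertens' theorem, $\sum_{\ell\in\cP}1/\ell$ tends to $\log2>1/2$, while its terms tend to $0$. For large $s$ we can therefore split $\cP$ into sets $\cP_1,\ldots,\cP_k$, each with reciprocal sum at least $1/(2k)$.

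An open subgroup of the group in Theorem \ref{thm:open} contains the product of its factors at all large primes. So, for large $s$, the Galois group of the field generated by all the $E_i[N]$ consists of all families
\[
(g_{i,\ell})_{1\le i\le r,\ \ell\in\cP},\qquad g_{i,\ell}\in\GL_2(\F_\ell),\qquad \det g_{1,\ell}=\cdots=\det g_{r,\ell}.
\]
Choose such a family uniformly, and condition on the determinants. The matrices $g_{i,\ell}$ are then independent. Of the $\ell^3-\ell$ matrices with a given determinant, $\ell^2$ have eigenvalue $1$ if that determinant is $1$, and $\ell^2+\ell$ do otherwise. So $g_{i,\ell}$ has eigenvalue $1$ with probability at least $1/\ell$.

Call $i$ \emph{successful} if each of $\cP_1,\ldots,\cP_k$ contains an $\ell$ for which $g_{i,\ell}$ has eigenvalue $1$. Each $i$ is successful with conditional probability at least $\kappa$, independently of the others. So the probability that no $i$ is successful is at most $(1-\kappa)^r\le\eta$.

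By the Chebotarev Density Theorem, the Frobenius class of every prime $p$ outside a set of density at most $\eta$ has a successful index $i$. Discard the finitely many $p$ dividing $6N\prod_i(4a_i^3+27b_i^2)$. For the remaining $p$, the order $\#E_i(\F_p)$ is divisible by $k$ distinct primes of $\cP$, and hence by a divisor of $N$ exceeding $y^{k/2}$. By Lemma \ref{lemma:simple} and Hensel's Lemma, $F_N(x,a_i,b_i)$ has at least $(y^{k/2}-1)/2$ roots in $\Z_p$. Since $k>2A$, this exceeds $s^A$ for large $s$. \qed

\section{Wrapping up: The Proofs of Lemmata \ref{lemma:div} and \ref{lemma:moment}}\label{sec:wrap}

\subsection{Proof of Lemma \ref{lemma:div}}

All $o(1)$ terms refer to $p\to\infty$. We look for $d$ in the form $ab$, with $a$ near $p^{0.14}$ and $b$ near $p^{0.4}$.

\medskip\noindent
{\bf Step 1: Two sets of smooth numbers.} Put $z:=(\log p)^{20}$. Let $\cP_1$ and $\cP_2$ be the sets of primes in $(z/4,z/2]$ and $(z/2,z]$ respectively. By the Prime Number Theorem, each has at least $z/(5\log z)$ elements. Put $\theta_1:=0.14$, $\theta_2:=0.4$, and $j_i:=\lfloor\theta_i\log p/\log z\rfloor$.

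Since $j_i=o(\log p)$, every product of $j_i$ distinct primes from $\cP_i$ has size $p^{\theta_i+o(1)}$. Since $j_i\log z\le\log p=z^{0.05}$, the number of such products is
\[
\binom{\#\cP_i}{j_i}\ \ge\ \left(\frac{z}{5j_i\log z}\right)^{j_i}\ \ge\ \left(\frac{z^{0.95}}5\right)^{j_i}=\ p^{0.95\,\theta_i+o(1)}.
\]
These products lie in $O(\log p)$ dyadic intervals. Keeping the fullest interval for each $i$, we obtain sets $\cA\subset(A,2A]$ and $\cB\subset(B,2B]$ of such products with
\[
A=p^{0.14+o(1)},\quad B=p^{0.4+o(1)},\quad \#\cA\ge p^{0.133+o(1)},\quad\#\cB\ge p^{0.38+o(1)}.
\]
Let $K:=\#\cA\cdot\#\cB$. Because $\cP_1$ and $\cP_2$ are disjoint, the $K$ products $ab$ with $(a,b)\in\cA\times\cB$ are distinct. They are odd and squarefree, have no prime factor above $z$, and have size $p^{0.54+o(1)}\ge p^{0.539}$.

\medskip\noindent
{\bf Step 2: A bilinear estimate.} Put $x:=p+1$ and $H:=\lceil p^{0.05}\rceil$. For $1\le h\le H$ let
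\[
S_h:=\sum_{a\in\cA}\sum_{b\in\cB}e\!\left(\frac{hx}{ab}\right).
\]
Apply the Cauchy--Schwarz inequality to the sum over $b$, and then extend that sum to all integers in $(B,2B]$. This gives
\[
|S_h|^2\le\#\cB\sum_{a,a'\in\cA}\Bigl|\sum_{B<\nu\le2B}e(\Lambda/\nu)\Bigr|,
\qquad \Lambda:=hx\left(\frac1a-\frac1{a'}\right).
\]
If $a\ne a'$ then $x/(4A^2)\le|\Lambda|\le Hx/A$. On $[B,2B]$, the second derivative of $\Lambda/\nu$ has absolute value between $\lambda$ and $8\lambda$, where $\lambda:=|\Lambda|/(4B^3)$ satisfies
\[
p^{-0.48+o(1)}\le\lambda\le p^{-0.29+o(1)}.
\]
By Theorem \ref{thm:exp}(1), the inner sum then has absolute value at most
\[
Bp^{-0.145+o(1)}+p^{0.24+o(1)}\le Bp^{-0.14}.
\]
Each term with $a=a'$ contributes $O(B)$. Hence
\[
|S_h|^2=O\!\left(K^2\,\frac B{\#\cB}\left(\frac1{\#\cA}+p^{-0.14}\right)\right)\le K^2p^{0.02-0.133+o(1)}.
\]
So $|S_h|\le Kp^{-0.056}$ for all $h\le H$, once $p$ is large.

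\medskip\noindent
{\bf Step 3: Multiples in the Hasse interval.} Let $\Delta:=\sqrt p/(4AB)=p^{-0.04+o(1)}$. By Theorem \ref{thm:exp}(2) and Step 2, the number of pairs $(a,b)\in\cA\times\cB$ for which $x/(ab)$ has fractional part at most $\Delta$ is
\[
\Delta K+O\bigl(Kp^{-0.05}\bigr)\ \ge\ \Delta K/2\ \ge\ p^{0.473+o(1)}.
\]
For each such pair, $m:=ab\lfloor x/(ab)\rfloor$ is a multiple of $ab$ with
\[
0\le x-m\le ab\,\Delta\le\sqrt p.
\]
The products $ab$ are distinct, and each such $m$ has only $p^{o(1)}$ divisors. So we obtain at least $p^{0.473+o(1)}\ge p^{0.472}$ different integers $m$, each with a divisor of the required kind. \qed

\subsection{Proof of Lemma \ref{lemma:moment}}

Put $Y_j:=I_j-\E I_j$. For $k\ge2$ we have $\E|Y_j|^k\le\E Y_j^2\le\E I_j$, and so $\sum_j\E|Y_j|^k\le\mu$.

Expand $\E(\sum_jY_j)^r$, and group the terms by the partition of $\{1,\ldots,r\}$ that records which indices coincide. By independence, a partition with a singleton block contributes $0$. Any other partition has at most $r/2$ blocks, and so contributes at most $\mu^{r/2}$ in absolute value. There are at most $r^r$ partitions, so $\E(\sum_jY_j)^r\le r^r\mu^{r/2}$.

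When all $I_j$ vanish we have $(\sum_jY_j)^r=\mu^r$. The lemma now follows from Markov's inequality. \qed

\end{document}
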